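# Exact one-phonon lifetime of multi-vibron bound states in a one-dimensional molecular lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

The phonon-induced relaxation of bound states in an attractive Bose–Hubbard chain is calculated to second order in the vibron–phonon coupling, with the vibron dynamics treated exactly. The transition spectrum of the two-vibron bound state is obtained in closed form for every anharmonicity and wave vector. It reverses the relaxation pathway predicted by Pouthier for a spatially uncorrelated bath of dimension $\alpha=2$ or $3$. Whenever the bound band does not overlap the continuum, the pair at rest is more likely to scatter within its band than to break up, for every $\alpha\le3$ and at every temperature. The theory is then extended to any number $n$ of vibrons. At high temperature, the rate of the lowest state increases with the anharmonicity for $\alpha=1$ and decreases for $\alpha=2$. At strong anharmonicity, breakup takes over at $\alpha_c=1+2/n$, except for the pair at rest, for which $\alpha_c=3$. Finally, when the spatial correlations of fast acoustic phonons are kept, the high-temperature breakup rate of the pair increases with the anharmonicity in every dimension.

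## I. Introduction

Nonlinearity can hold several vibrational quanta together in a molecular lattice, and it has been studied as a means of energy transport since the work of Davydov [1]. Intramolecular anharmonicity produces bound states of vibrons, the quantum analogues of discrete breathers [2,3]. Two-vibron bound states (TVBS) have been observed in adsorbed layers [4]. Phonons limit their lifetime [5,6] in two ways: they scatter the bound state within its band, or they break it up.

Pouthier [7] compared the two channels for a bath with spectral density $J(\Omega)\propto\Omega^\alpha$. For $\alpha=1$, he found that scattering dominates and that the rate grows with the anharmonicity. For $\alpha=2$ and $3$, he found that the rate decreases and that breakup dominates, with a crossover near $\alpha=1.9$. Two approximations were added to the golden rule. The spatial correlations of the bath were dropped, and so were the off-diagonal elements of the two-vibron propagator. The breakup rate was evaluated numerically.

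Later studies treated related models. Pouthier and Falvo [8] considered dressed vibrons with fluctuating hopping, and used closure to sum the high-temperature rate. Bello, Platero and Kohler [9] obtained the band-averaged decay rate of a fermionic doublon in local Ohmic baths, to leading order in the hopping. Busel *et al.* [10] obtained the corresponding rate for $n$ bosons in white noise. Exact transition strengths are known for a lattice pair under uniform modulation [11] and for the attractive Bose gas in the continuum [12]. To my knowledge, none of these works gives the exact rates of the model of Ref. [7].

In the present work both approximations are removed for the pair, and the theory of the uncorrelated bath is extended to any number of quanta. Throughout, "exact" means exact to second order in the vibron–phonon coupling.

Section II defines the model. Section III derives the transition spectrum of the pair. Section IV gives the total rates, the competition between the channels, the extension to $n$ vibrons and the effect of phonon propagation. Section V discusses the consequences.

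## II. Model and Hamiltonian

Set $\hbar$, $k_B$ and the lattice spacing equal to one, and let $n_j=b_j^\dagger b_j$. The total number $n$ of vibrons is conserved, so the harmonic frequency can be omitted:

$$
H=K-AU,\qquad K=-\Phi\sum_j(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j),\qquad U=\sum_j n_j(n_j-1),\tag{1}
$$

with $A,\Phi>0$. The opposite sign of the hopping, used in Ref. [7], is recovered by $b_j\to(-1)^jb_j$. This changes neither $n_j$ nor the wave vector of a pair.

A phonon $\nu$ has frequency $\Omega_\nu$ and wave vector $q_\nu$ along the chain. The phonons are at temperature $T$ and modulate the molecular frequencies:

$$
\Delta H=\sum_\nu\left(\chi_\nu\rho_{q_\nu}a_\nu+\text{h.c.}\right),\qquad \rho_q=\sum_je^{iqj}n_j .\tag{2}
$$

Their spectral density $J(\Omega)=\sum_\nu|\chi_\nu|^2\delta(\Omega-\Omega_\nu)$ equals $J_0(\Omega/\Omega_c)^\alpha$ below the cutoff $\Omega_c$ and vanishes above it. Here $\alpha\ge1$. Two baths with this same $J$ are considered.

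- In the **uncorrelated bath**, $q$ is uniform over the Brillouin zone at each frequency. This is equivalent to an independent bath on each site, and it is the bath for which the rates of Ref. [7] were computed. It is used in Secs. IV A–D.
- In the **propagating bath**, the phonons are those of an isotropic Debye solid of dimension $\alpha=1,2,3$ with sound velocity $v$. Then $q=u\Omega/v$, where $u$ is the cosine of the angle between the phonon and the chain. It is used in Sec. IV E.

## III. Theoretical background

### A. Two-vibron states

Write the pair wave function as $e^{ik(j_1+j_2)/2}\varphi(m)$, where $m=j_2-j_1\in\mathbb Z$ and $\varphi$ is even. The relative motion is governed by

$$
(h_k\varphi)(m)=-t\,[\varphi(m+1)+\varphi(m-1)]-2A\,\delta_{m0}\,\varphi(0),\qquad t=2\Phi\cos\frac k2 .\tag{3}
$$

Its spectrum consists of the continuum $|E|\le2|t|$ and one bound state [2,3],

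$$
\varphi_k(m)=\sqrt{\frac AR}\,z^{|m|},\qquad E_k=-2R,\qquad R=\sqrt{A^2+t^2},\qquad z=\frac t{R+A}.\tag{4}
$$

The bound band and the continuum, taken over all $k$, do not overlap when $A\ge2\Phi$.

### B. Relaxation rate

For a bound state $\Psi_k$, introduce the dynamic structure factor

$$
S_k(q,\omega)=\langle\Psi_k|\rho_q^\dagger\,\delta(\omega+E_k-H)\,\rho_q|\Psi_k\rangle .\tag{5}
$$

The golden rule gives

$$
W_k=\int d\omega\,\gamma(\omega)\,\overline{S_k(q,\omega)},\qquad \gamma(\omega)=\frac{2\pi J(|\omega|)}{|e^{\omega/T}-1|}.\tag{6}
$$

Absorption corresponds to $\omega>0$ and emission to $\omega<0$. The bar averages over uniform $q$ for the uncorrelated bath, and over $q=u\omega/v$ for the propagating bath. Write $W=W^B+W^F$, where $W^B$ collects the final states in the bound band and $W^F$ all the others.

The *classical regime* is the limit in which $T$ and $\Omega_c$ greatly exceed all the exchanged frequencies. In that regime

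$$
\gamma(\omega)=\gamma_0|\omega|^{\alpha-1},\qquad\gamma_0=2\pi J_0T/\Omega_c^\alpha .\tag{7}
$$

For a pair, $\rho_q$ changes $k$ into $k'=k+q$ and changes $\varphi_k$ into

$$
\psi(m)=2\cos(\theta m)\,\varphi_k(m),\qquad\theta=q/2 .\tag{8}
$$

Primed quantities refer to $k'$. I also write $a=k/2$ and $a'=k'/2=a+\theta$. Thus $S_k$ is the spectral distribution of $\psi$ under $h'=h_{k'}$, evaluated at $E=\omega-2R$.

### C. Green function calculation

Let $\delta_0$ be the state with $m=0$. Summing the scatterings on the defect in Eq. (3) gives

$$
\langle\delta_0|(E-h')^{-1}|\delta_0\rangle=\left[\sqrt{E^2-4t'^2}+2A\right]^{-1},
$$

where the root behaves as $E$ at infinity. The spectral distribution of $\delta_0$ is therefore

$$
\mu_{k'}(E)=\frac A{R'}\,\delta(E+2R')+\mu^c_{k'}(E),\qquad \mu^c_{k'}(E)=\frac{\sqrt{4t'^2-E^2}}{\pi(4R'^2-E^2)}\quad(|E|<2|t'|).\tag{9}
$$

This one element of the Green function suffices, because $\psi$ is a rational function of $h'$ applied to $\delta_0$. Indeed, for $0<|\zeta|<1$, Eq. (3) gives

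$$
(h'-\varepsilon)\,\zeta^{|m|}=\beta\,\delta_{m0},\qquad\varepsilon=-t'(\zeta^{-1}+\zeta),\qquad\beta=t'(\zeta^{-1}-\zeta)-2A .\tag{10}
$$

Take $\zeta=ze^{i\theta}$, so that $\psi(m)=2\sqrt{A/R}\,\mathrm{Re}\,\zeta^{|m|}$ and

$$
\zeta^{-1}+\zeta=\frac2t(R\cos\theta-iA\sin\theta),\qquad\zeta^{-1}-\zeta=\frac2t(A\cos\theta-iR\sin\theta).
$$

If $tt'\sin\theta\ne0$, then $\varepsilon$ is not real and Eq. (10) can be inverted. Hence $\psi=\sqrt{A/R}\,\Lambda(h')\,\delta_0$, where

$$
\Lambda(E)=2\,\mathrm{Re}\frac{\beta}{E-\varepsilon}=4\,\mathrm{Re}\,\frac{A(t'\cos\theta-t)-it'R\sin\theta}{tE+2t'(R\cos\theta-iA\sin\theta)} .
$$

Now use $t'\cos\theta-t=-2\Phi\sin a'\sin\theta$ and $t'-t\cos\theta=-2\Phi\sin a\sin\theta$. The result is

$$
S_k(q,\omega)=\frac AR\,\Lambda(E)^2\,\mu_{k'}(E),\qquad E=\omega-2R,\tag{11}
$$

$$
\Lambda(E)=-\frac{4A\sin\theta\,\left[E\cos a\sin a'+2R\sin a\cos a'\right]}{(E\cos a+2R\cos a'\cos\theta)^2+4A^2\cos^2a'\sin^2\theta}.\tag{12}
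$$

For $t=0$, Eq. (12) gives $\Lambda=2$, which is correct because $\psi=2\delta_0$. The other excluded cases are isolated values of $q$.

The weight of the bound state in Eq. (11) is $F^2$, with $F=\langle\varphi_{k'}|\psi\rangle$. Summing the geometric series, with $w=zz'$, gives

$$
F=\frac{2A}{\sqrt{RR'}}\,\frac{1-w^2}{1-2w\cos\theta+w^2}=\frac{2A^2(R+R')}{\sqrt{RR'}\,(RR'+A^2-tt'\cos\theta)} .\tag{13}
$$

For the uncorrelated bath, at any temperature, the two rates are then

$$
W^B_k=\int_{-\pi}^{\pi}\frac{dq}{2\pi}F^2\,\gamma(2R-2R'),\qquad W^F_k=\frac AR\int_{-\pi}^{\pi}\frac{dq}{2\pi}\int dE\,\Lambda^2\,\mu^c_{k'}\,\gamma(E+2R).\tag{14}
$$

## IV. Analytical results

### A. Total rate of the pair

In the classical regime, the total rate for integer $\alpha$ follows from the moments $M_l(q)=\int\omega^lS_k(q,\omega)\,d\omega$. The zeroth moment is $\|\psi\|^2$, whose average over $q$ is $2+2\varphi_k(0)^2$.

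For the next two moments, subtract the eigenvalue equation of $\varphi_k$ from Eq. (3):

$$
[(h'-E_k)\psi](m)=4\Phi\sin\theta\,\left[\sin(a'+\theta m)\,\varphi_k(m+1)+\sin(a'-\theta m)\,\varphi_k(m-1)\right].\tag{15}
$$

Define

$$
P(q)=\sum_m\varphi_k(m)^2\cos qm,\qquad y=\varphi_k(0)^2-\varphi_k(1)^2=\frac{2A^2}{R(R+A)} .
$$

In the squared norm of the bracket in Eq. (15), the two squares sum to $1-P\cos k$. Since $\varphi_k(m+1)\varphi_k(m-1)=\varphi_k(m)^2-y\,\delta_{m0}$, the cross term sums to $P-y-(1-y)\cos k'$. Therefore

$$
M_2(q)=32\Phi^2\sin^2\theta\,\left[(1-y)\sin^2a'+P(q)\sin^2a\right].\tag{16}
$$

The required averages are $\overline{\sin^2\theta\sin^2a'}=(2+\cos k)/8$ and $\overline{P\sin^2\theta}=y/2$.

At $k=0$ all exchanged frequencies are nonnegative, so the rate for $\alpha=2$ is a first moment. The scalar product of Eq. (15) with $\psi$ gives

$$
M_1(q)=8\Phi\sin^2\theta\sum_m\varphi_0(m)\varphi_0(m+1)=\frac{16\Phi^2\sin^2\theta}{R}.
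$$

Collecting these results,

$$
\frac{W_k}{\gamma_0}=\begin{cases}2+\dfrac{2A}{R},&\alpha=1,\\[3mm] \dfrac{8\Phi^2}{R},&\alpha=2,\ k=0,\\[3mm] 4\Phi^2\left[2+\left(1-\dfrac{6A^2}{R(R+A)}\right)\cos k\right],&\alpha=3.\end{cases}\tag{17}
$$

The first line agrees with Ref. [7], and the other two replace its numerical results.

For $|k|<\pi$, $y$ increases with $A$. The rate for $\alpha=3$ thus decreases with the anharmonicity only when $|k|<\pi/2$. It is independent of $A$ at $|k|=\pi/2$, and it increases with $A$ for $\pi/2<|k|<\pi$.

A single vibron at a band edge exchanges $|\omega|=2\Phi(1-\cos q)$. Its rate $W^{(1)}$ is therefore $\gamma_0$, $2\Phi\gamma_0$ and $6\Phi^2\gamma_0$ for $\alpha=1,2,3$. In all three cases Eq. (17) gives $W_0/W^{(1)}\to2$ as $A\to0$, as it must for two independent quanta. At finite $A$ the ratio $W_0/W^{(1)}$ compares with Ref. [7] as follows.

| $\alpha$ | $A/\Phi$ | Ref. [7], $T=50\Phi$ | Eq. (17) |
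|---|---|---|---|
| 2 | 1 | 4.17 | 1.79 |
| 2 | 10 | 0.98 | 0.39 |
| 3 | 1 | 7.01 | 1.45 |
| 3 | 10 | 3.89 | 0.058 |

Finite temperature cannot explain the difference. The pair at rest only absorbs, so its rate lies below the classical value. The reference vibron of Ref. [7] sits at the top of its band and only emits, so its rate lies above the classical value when $\Omega_c>4\Phi$. The last column is thus an upper bound at every temperature.

### B. Relaxation pathway of the pair at rest

Let $k=0$ and $0<|q|\le\pi$. Scattering within the band costs $\omega_B=2(R-R')>0$. Since $t'=2\Phi\cos\theta$, Eqs. (13) and (16) reduce to

$$
F\omega_B=\frac{16A^2\Phi^2\sin^2\theta}{\sqrt{RR'}\,(2A^2+RR'-R'^2)},\qquad M_2(q)=\frac{128\,\Phi^4(R+2A)\sin^4\theta}{R(R+A)^2}.
$$

Put $x=A/R$ and $r=R'/R\in[x,1]$. The fraction of the second moment carried by the bound state is

$$
f=\frac{F^2\omega_B^2}{M_2(q)}=\frac{(1+x)^2}{2(1+2x)}\cdot\frac1{r\left[1+\dfrac{r(1-r)}{2x^2}\right]^2}.\tag{18}
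$$

Suppose that $A\ge2\Phi$, so that $2x^2\ge1$. The first factor increases with $x$ and is at least $(1+\sqrt2)/4>0.603$. The denominator of the second factor is at most $r(1+r-r^2)^2$. On $[0,1]$ this function peaks at $r=(3+\sqrt{29})/10$, where it is smaller than $1.09$. Hence $f>0.55$ for every $q$.

For $\alpha\le3$ and $\omega>0$, the function

$$
g(\omega)=\frac{\gamma(\omega)}{\omega^2}\propto\omega^{\alpha-3}\,\frac{\omega}{e^{\omega/T}-1}\,\mathbf 1_{\omega<\Omega_c}
$$

is nonincreasing. At fixed $q$, every continuum frequency is at least $2R-2|t'|$, which exceeds $\omega_B$. The continuum therefore contributes at most $g(\omega_B)(1-f)M_2(q)$ to the rate. The bound state contributes exactly $g(\omega_B)fM_2(q)$. Averaging over $q$ proves that

$$
W^F_0\le\frac9{11}\,W^B_0\qquad\text{for }A\ge2\Phi,\ \ 1\le\alpha\le3,\ \text{ and all }T,\ \Omega_c .\tag{19}
$$

**Scattering within the band is therefore the main pathway for all three bath dimensions.** By comparison, Ref. [7] obtained $W^F/W^B\approx10$ for $\alpha=3$, $A=7\Phi$ and $T=10\Phi$.

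The proof works at each $q$ separately. Equation (19) thus holds for any distribution of phonon wave vectors that is independent of frequency.

As $A\to\infty$, $f\to2/3$ uniformly in $q$, and $\overline{M_2}\simeq36\Phi^4/A^2$. For $\alpha=3$ in the classical regime, $W_0^F/W_0^B$ therefore tends to $1/2$.

### C. Any number of vibrons

Consider $n\ge2$ vibrons on a ring of $N\ge3$ sites, each site having its own bath. By the Perron–Frobenius theorem, the lowest state $\Psi$ is nondegenerate and has a positive amplitude on every occupation configuration. Its energy $\mathcal E(A)$ is analytic, and its rate is

$$
W=\sum_j\langle\Psi|n_j\,\gamma(H-\mathcal E)\,n_j|\Psi\rangle .
$$

For $\alpha=1$ this sum includes an elastic term $\gamma_0n^2/N$, which is independent of $A$ and vanishes for a long chain.

In the classical regime, the cases $\alpha=1$ and $\alpha=2$ reduce to closure and to the standard $f$-sum rule:

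$$
\sum_j\langle n_j^2\rangle=n+\langle U\rangle,\qquad \sum_j\langle n_j(H-\mathcal E)n_j\rangle=\frac12\sum_j\langle[n_j,[H,n_j]]\rangle=-\langle K\rangle .
$$

The Hellmann–Feynman relation $\partial_A\mathcal E=-\langle U\rangle$ then gives

$$
\left.\frac W{\gamma_0}\right|_{\alpha=1}=n-\partial_A\mathcal E,\qquad\left.\frac W{\gamma_0}\right|_{\alpha=2}=A\,\partial_A\mathcal E-\mathcal E .\tag{20}
$$

Second-order perturbation theory gives $\partial_A^2\mathcal E=-2\sum_{s}|\langle s|U|\Psi\rangle|^2/(\mathcal E_s-\mathcal E)$, where $s$ runs over the excited states. This is strictly negative, because a state with weight on every configuration cannot be an eigenstate of $U$. It follows that

$$
\partial_A\left.\frac W{\gamma_0}\right|_{\alpha=2}=-A\,\partial_A\left.\frac W{\gamma_0}\right|_{\alpha=1}<0 .\tag{21}
$$

For every $n$, $N$ and $A>0$, the rate thus increases with the anharmonicity when $\alpha=1$ and decreases when $\alpha=2$. Its limits as $A\to\infty$ are $n^2\gamma_0$ and zero, respectively. The two opposite trends have a single origin, the concavity of the ground-state energy.

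### D. Critical bath exponent

Return to the infinite chain in the classical regime. Let $\lambda=\Phi/A\to0$ at fixed $n$, $k$ and $\alpha$. The symbol $\simeq$ means that the ratio of the two sides tends to one.

At fixed wave vector, a basis is given by the occupation configurations taken up to translation. In this basis $U$ and $\rho_q$ are diagonal and bounded, and $\|K\|\le2n\Phi$. Let $|0\rangle$ be the configuration with all quanta on site $0$. It is a simple eigenvector of $-AU$, separated from the rest of the spectrum by

$$
\Delta=2(n-1)A .
$$

Analytic perturbation theory [13] therefore applies, uniformly in $k$, and defines the bound band.

**Scattering.** A term of the perturbation series for $E_k$ depends on $k$ only if it displaces the whole cluster, which takes at least $n$ hops. At order $n$ there is one path in each direction, and it transfers the quanta one at a time to the adjacent site. Its matrix elements multiply to $(-\Phi)^nn!$, and its energy denominators are $-2Al(n-l)$ for $l=1,\dots,n-1$. This gives the known dispersion [3,14]

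$$
E_k=\text{const}-2\tau\cos k+O(A\lambda^{n+1}),\qquad\tau=\frac{n\,\Phi^n}{(n-1)!\,(2A)^{n-1}} .\tag{22}
$$

Since $\langle\Psi_{k'}|\rho_q|\Psi_k\rangle=n+O(\lambda)$ uniformly,

$$
W^B_k\simeq\gamma_0\,n^2(2\tau)^{\alpha-1}\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,|\cos k-\cos p|^{\alpha-1}.\tag{23}
$$

**Breakup for $n\ge3$.** Here breakup means any transition out of the bound band. Let $|\pm\rangle$ have $n-1$ quanta on site $0$ and one on site $\pm1$. These are distinct configurations, and

$$
\Psi_k=|0\rangle+\eta\,(|+\rangle+|-\rangle)+O(\lambda^2),\qquad\eta=\sqrt n\,\Phi/\Delta .
$$

Let $Q$ project onto the complement of $\Psi_{k'}$. The operator $\rho_q$ equals $n$ on $|0\rangle$ and $n-1+e^{\pm iq}$ on $|\pm\rangle$. Hence

$$
\xi\equiv Q\rho_q\Psi_k=Q(\rho_q\Psi_k-n\Psi_{k'})=\eta\sum_\pm(e^{\pm iq}-1)|\pm\rangle+O(\lambda^2).\tag{24}
$$

It follows that $\overline{\|\xi\|^2}\simeq4\eta^2$ and $\|(H-E_k-\Delta)\xi\|=O(A\lambda^2)$.

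On the range of $Q$, the spectrum of $(H-E_k)/\Delta$ stays in a fixed compact subset of $(0,\infty)$. The power $\alpha-1$ is a Lipschitz function there, so

$$
\langle\xi|(H-E_k)^{\alpha-1}|\xi\rangle=\Delta^{\alpha-1}\left[\|\xi\|^2+O(\lambda^3)\right].
$$

**Breakup for $n=2$.** Every continuum frequency equals $\Delta[1+O(\lambda)]$. Thus $W^F_k\simeq\gamma_0\Delta^{\alpha-3}C$, where $C$ is the continuum part of $\overline{M_2}$.

For $k\neq0$, Eq. (17) gives $\overline{M_2}\to16\Phi^2\sin^2(k/2)$, while Eq. (23) shows that the bound part is only $O(\Phi^4/A^2)$. For $k=0$, Sec. IV B shows that the continuum carries one third of $36\Phi^4/A^2$.

Altogether,

$$
W^F_k\simeq\gamma_0\,C\,\Delta^{\alpha-3},\qquad C=\begin{cases}4n\Phi^2,&n\ge3,\\ 16\Phi^2\sin^2(k/2),&n=2,\ k\ne0,\\ 12\Phi^4/A^2,&n=2,\ k=0.\end{cases}\tag{25}
$$

For $\alpha=1$, the first line reproduces the white-noise rate of Ref. [10]. The second line averages over the band to $8\Phi^2$, which is the first line continued to $n=2$. Band-averaged rates such as those of Refs. [9,10] therefore do not reveal the zero at $k=0$.

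By Eqs. (23) and (25), $W^F/W^B$ scales as $\lambda^{2-n(\alpha-1)}$, except for the pair at rest, where it scales as $\lambda^{6-2\alpha}$. The ratio tends to zero for $\alpha<\alpha_c$ and to infinity for $\alpha>\alpha_c$, with

$$
\alpha_c=\begin{cases}3,&n=2,\ k=0,\\[1mm] 1+\dfrac2n,&\text{otherwise}.\end{cases}\tag{26}
$$

In particular, the range $\alpha\le3$ in Eq. (19) cannot be extended.

### E. Propagating phonons

Consider now a pair in the propagating bath. Equation (4) gives $|dE_k/dk|\le2\Phi$. If $v>2\Phi$, then $|E_{k+q}-E_k|<v|q|$ for $q\ne0$. By the usual Cherenkov argument, no phonon of nonzero frequency can scatter the pair within its band.

The point $\omega=q=0$ leaves the state unchanged and describes pure dephasing. It contributes nothing for $\alpha>1$, since $\gamma(0)=0$. The only one-phonon transition is therefore breakup, whose rate is given by Eqs. (6) and (11).

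Take $v\to\infty$ at fixed $A$, $\Phi$ and $|k|<\pi$. The exchanged frequency is at most $2R+4\Phi$, so $q=O(1/v)$ and $t'\to t$. The frequency is also at least $2R-2|t'|$, which stays away from zero. Equation (12) can thus be expanded uniformly over the continuum:

$$
\Lambda\simeq-\frac{2Aq\tan(k/2)}{\omega}\quad(k\ne0),\qquad\Lambda\simeq-\frac{Aq^2E}{\omega^2}\quad(k=0).\tag{27}
$$

Insert $q=u\omega/v$, and use the angular averages $\overline{u^2}=1/\alpha$ and $\overline{u^4}=3/[\alpha(\alpha+2)]$. The density $\mu^c_{k'}$ is bounded and tends to $\mu^c_k$, so dominated convergence gives

$$
W^F_{k\ne0}\simeq\frac{4\tan^2(k/2)}{\alpha v^2}\,\frac{A^3}R\int dE\,\mu^c_k(E)\,\gamma(E+2R),\tag{28}
$$

$$
W^F_0\simeq\frac3{\alpha(\alpha+2)v^4}\,\frac{A^3}R\int dE\,E^2\,\mu^c_0(E)\,\gamma(E+2R).\tag{29}
$$

In the classical regime, both integrands depend on $A$ only through

$$
\frac AR\cdot\frac{A^2}{4A^2+4t^2-E^2}\cdot(E+2R)^{\alpha-1},\qquad|E|<2t .
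$$

The first two factors increase strictly with $A$, and the third does not decrease. **The leading breakup rate therefore increases with the anharmonicity for $\alpha=1$, $2$ and $3$.** For $A\gg\Phi$, Eq. (29) becomes

$$
W^F_0\simeq\frac{24\,\gamma_0\,\Phi^4(2A)^{\alpha-1}}{\alpha(\alpha+2)\,v^4}.
$$

## V. Discussion

The stability of the pair at rest is an interference effect. Two quanta on sites $j$ and $j+1$ can come from a doubly occupied site $j$ or from a doubly occupied site $j+1$. A local frequency fluctuation drives these two contributions with opposite signs. The leading breakup amplitude is then proportional to $1-e^{ik}$, and it vanishes at $k=0$, which is the state probed optically. For $n\ge3$, the configuration $(n-1,1)$ has only one parent at first order, so no cancellation occurs.

The diagonal approximation of Ref. [7] discards the interference between different separations $m$. It gives a nonzero breakup weight even at $q=0$, where $\rho_0=n$ cannot induce any transition. It does preserve the zeroth moment, which explains why its total classical rate is correct for $\alpha=1$. For $\alpha>1$ the rate is controlled by higher moments, to which the neglected terms contribute at leading order.

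For an uncorrelated bath with $\alpha=2$ or $3$, at strong anharmonicity and high temperature, the pathway depends on the state. The pair at rest mostly stays bound. A moving pair mostly breaks up when $\alpha=3$, and has comparable channels when $\alpha=2$. Clusters of three or more quanta mostly break up in both cases. Their band narrows as $A^{1-n}$, which leaves only very soft phonons to scatter them, and this is why $\alpha_c$ tends to one as $n$ grows.

The spatial structure of the bath matters as much as its dimension. A short correlation time does not imply a short correlation length, because a fast phonon resonant with the binding energy has a wavelength of many sites. For $\alpha=2$ and $3$, the two baths of Sec. II have the same $J(\Omega)$, yet the rate of the pair at rest varies with $A$ in opposite directions. This trend could distinguish localized bath modes from propagating ones.

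All these results concern one-phonon processes at weak coupling. The division into channels requires rates small compared with the relevant bandwidth, which is restrictive for large $n$. Two-phonon processes are not included, and they may compete with Eqs. (28) and (29), which are small for fast sound.
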